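\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\hX}{\hat X}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Poi}{Poisson}

\title{Optimal play in Knock~'em Down with a fair many-sided die}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve two-player Knock~'em Down for a fair $k$-sided die, asymptotically as $k\to\infty$, whatever the number $n$ of tokens. When $n\gg k\log k$, optimal pile sizes deviate from $n/k$ by $\sqrt{n/(2k\log k)}$ times a variable distributed in the limit as $1-2\log(1+\sqrt U)$, with $U$ uniform on $[0,1]$. In this range, which includes the continuous game of Fill and Wilson, we characterize all asymptotically optimal strategies. In contrast with Colonel Blotto games, the joint law is forced: the piles must be asymptotically independent. With fewer tokens, spreading them evenly is exactly optimal, up to a sharp threshold $n\sim\kappa k\log k$ beyond which no pure strategy is optimal.
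\end{abstract}

\section{Introduction}

\subsection{Knock~'em Down with a fair die}

Each of two players secretly distributes $n$ tokens among $k$ bins. A $k$-sided die is then rolled repeatedly, and each roll removes a token from the indicated bin of each player who still has one there. Whoever runs out of tokens first wins, and a fair coin decides ties.

Benjamin and Fluet \cite{BF99,BF00} began the analysis of this game and solved the case $k=2$, where a pure strategy is optimal. Fill and Wilson \cite{FW} fixed a die with $k\ge3$ sides and let $n\to\infty$. They obtained a continuous limiting game, proved that it has an optimal strategy, and showed that every optimal strategy has bounded support and absolutely continuous marginals. They left open the problem of describing optimal play explicitly. As far as we know, no such description has been given for any die with more than two sides.

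We give one for the fair die, in the limit $k\to\infty$. The number of tokens may depend on $k$ in any way. We find an explicit asymptotically optimal strategy, show that when tokens are plentiful it is essentially the only one, and locate the number of tokens at which randomization becomes necessary.

Following \cite{FW}, we run the game in continuous time, so that the bins are hit by independent Poisson processes of rate~$1$. For a vector $\xi$ of pile sizes, let $T_\xi$ be the time at which all its piles are cleared, and let $I_\xi$ be the bin cleared last. The payoff to $\xi$ against $\eta$ is
\[
K(\xi,\eta):=\tfrac12\big(\Pr[T_\xi<T_\eta]-\Pr[T_\eta<T_\xi]\big),
\]
which is the probability of winning minus $1/2$. It makes sense whatever the totals of $\xi$ and $\eta$, and it is nonincreasing in each $\xi_i$ and nondecreasing in each $\eta_i$. We reserve the word \emph{allocation} for vectors with total $n$. As observed in \cite{FW}, the game is decided in the last bin of the coordinatewise maximum $\xi\vee\eta$:
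\begin{equation}\label{lastbin}
2K(\xi,\eta)=\sum_{i=1}^k\sgn(\eta_i-\xi_i)\Pr[I_{\xi\vee\eta}=i].
\end{equation}
In the continuous game of \cite{FW}, an allocation is a real vector $\xi$ with sum zero, and bin $i$ is cleared at time $k\xi_i+\sqrt k\,Z_i$, where the $Z_i$ are independent standard normal variables. We call this the case $n=\infty$. Formula \eqref{lastbin} holds there too.

A \emph{strategy} is a random allocation $X$. When an argument of $K$ is random, we average over it. A strategy is \emph{optimal} if $K(X,y)\ge0$ for all allocations $y$. A sequence of strategies is \emph{asymptotically optimal} if $\inf_yK(X,y)\to0$; the infimum is never positive, by antisymmetry. All limits are taken as $k\to\infty$, and dependence on $k$ is suppressed. We write $o_p(1)$ for a quantity tending to $0$ in probability.

\subsection{Asymptotic scale: heights}

Put $m:=n/k$ and $\psi(\theta):=e^\theta-1-\theta$, and define $h>0$ by
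\begin{equation}\label{hdef}
m\,\psi(h)=\log k .
\end{equation}
We will see that the game ends near time $me^h$, and that one extra token makes a bin about $e^h$ times as likely to be last. Accordingly we say that a pile of $j$ tokens has \emph{height} $h(j-m)$. Note that $h\to0$ exactly when $n/(k\log k)\to\infty$, and that then $h\sim\sqrt{2(\log k)/m}$.

When $n=\infty$, we define the height of pile $i$ to be $\sqrt{2k\log k}\,\xi_i$ and put $h:=0$. After a linear change of time, a pile of height $s$ in bin $i$ is then cleared at time $Z_i+s/\sqrt{2\log k}$.

From now on $x,y,X,Y$ denote vectors of heights. Such a vector is an allocation when its entries sum to zero.

\subsection{A limiting game and its solution}

Let $v(s,z):=\sgn(z-s)\,e^{s\vee z}$. For bounded heights, Section~\ref{S:last} shows that $2K$ is close to $N/D$, where
\begin{equation}\label{ND}
N(x,y):=\frac1k\sum_iv(x_i,y_i),\qquad D(x,y):=\frac1k\sum_ie^{x_i\vee y_i}.
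\end{equation}
The numerator resembles the payoff of a General Lotto game \cite{My,Hart}, except that the prize in each bin is exponential in the larger bid. As in that theory, we look for a law against which the return from a bin is linear in the amount placed there.

Let $a:=1-2\log2\approx-0.386$, and let $\nu$ be the law of $1-2\log(1+\sqrt U)$, with $U$ uniform on $[0,1]$. Its distribution function is
\[
G(s)=2e^{(1-s)/2}-e^{1-s},\qquad a\le s\le1 .
\]
The density $G'$ is positive on $[a,1)$ and vanishes at $1$.

\begin{lemma}\label{L:V}
The law $\nu$ has mean zero, and
\[
V(z):=\int v(s,z)\,\nu(ds)=\begin{cases}ea,&z\le a,\\ ez,&a\le z\le1,\\ e^z,&z\ge1.\end{cases}
\]
In particular $V(z)\ge ez$, with equality exactly on $[a,1]$.
\end{lemma}

\begin{proof}
We have $V(z)=e^zG(z)-\int_z^\infty e^s\,\nu(ds)$. This is continuous, constant for $z\le a$, and equal to $e^z$ for $z\ge1$. On $(a,1)$ its derivative is $e^z(G+2G')=e$. Finally $e\int z\,\nu(dz)=\int V\,d\nu=0$, because $v$ is antisymmetric.
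\end{proof}

For a random height vector $X$, the following quantity measures how far a typical $\ell$-tuple of piles is from an independent sample from $\nu$:
\[
\delta_\ell(X):=\frac1{k^\ell}\sum_{i_1,\dots,i_\ell=1}^k\ \sup_{s\in\R^\ell}\Big|\Pr[X_{i_1}\le s_1,\dots,X_{i_\ell}\le s_\ell]-G(s_1)\cdots G(s_\ell)\Big| .
\]
Our main result makes no symmetry assumption on the strategies.

\begin{theorem}\label{T:main}
Let $k\to\infty$ and $n/(k\log k)\to\infty$, with $n=\infty$ allowed. A sequence of strategies $X$ is asymptotically optimal if and only if
\begin{equation}\label{criterion}
\delta_2(X)\to0\qquad\text{and}\qquad\Pr[X_{I_X}>2]\to0 .
\end{equation}
In that case $\delta_\ell(X)\to0$ for every $\ell$.
\end{theorem}

The second condition in \eqref{criterion} only excludes a few piles so tall that they delay the finish, which $\delta_2$ cannot detect. The theorem yields a simple recipe.

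\begin{corollary}\label{C:stair}
In the setting of Theorem~\ref{T:main}, let
\[
q_i:=k\int_{(i-1)/k}^{i/k}\big(1-2\log(1+\sqrt u)\big)\,du,\qquad 1\le i\le k.
\]
Make piles of sizes
\[
\frac nk+q_i\sqrt{\frac n{2k\log k}},
\]
rounded up or down so that the total is $n$, and assign them to the bins by a uniformly random permutation. (If $n=\infty$, use piles of heights $q_i$.) This strategy is asymptotically optimal.
\end{corollary}

Exactly optimal strategies have no exceptional piles at all. The next result is a sharp form, for large $k$, of the bound on overplay in \cite[Theorem~1.2]{FW}.

\begin{theorem}\label{T:support}
Let $\eps>0$. If $k$ and $n/(k\log k)$ are large enough, with $n=\infty$ allowed, then every optimal strategy is supported on heights in $[a-\eps,1+\eps]^k$.
\end{theorem}

\begin{remark}
In a Colonel Blotto game the payoff is a sum over battlefields, so only the marginals of a strategy matter. Independent sampling is a convenient way to build approximate equilibria when there are many battlefields \cite{VLS}, but any feasible coupling does as well. In Knock~'em Down the denominator in \eqref{ND} forces independence. For instance, assigning the piles of Corollary~\ref{C:stair} by a random cyclic shift gives the same marginals as a random permutation. But $\delta_2$ then stays away from zero, so by Theorem~\ref{T:main} this strategy can be beaten by a margin that does not vanish as $k$ grows.
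\end{remark}

With fewer tokens the picture changes. Call an allocation \emph{balanced} if its pile sizes differ by at most one. Let $d$ be the remainder of $n$ on division by $k$, and set
\[
\gamma_0:=3^{1/3},\qquad\gamma_1:=\frac{1+\sqrt5}2,\qquad\gamma_d:=2\ \ (d\ge2),\qquad\kappa_d:=\frac1{\gamma_d-1-\log\gamma_d}.
\]
Thus $\kappa_0\approx13.15$, $\kappa_1\approx7.31$, and $\kappa_d\approx3.26$ for $d\ge2$.

\begin{theorem}\label{T:pure}
Let $\eps>0$, and let $k$ be large enough in terms of $\eps$.
\begin{itemize}
\item[\rm(i)] If $1\le n\le(\kappa_d-\eps)\,k\log k$, the optimal strategies are exactly the mixtures of balanced allocations.
\item[\rm(ii)] If $(\kappa_d+\eps)\,k\log k\le n<\infty$, no pure strategy is optimal.
\end{itemize}
\end{theorem}

In the remaining range, where $n$ has order $k\log k$, one replaces $\nu$ by the solution of a linear program of bounded size (Theorem~\ref{T:window}).

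\subsection{Guide to later sections}

Section~\ref{S:last} finds the law of the last bin and disposes of very tall piles. In Section~\ref{S:suff} we show that \eqref{criterion} is sufficient for asymptotic optimality. Section~\ref{S:nec} proves that it is necessary, by a second-variation argument, and then proves Theorem~\ref{T:support}. Section~\ref{S:few} treats $n=O(k\log k)$, and Section~\ref{S:open} lists what remains open.

\section{The last bin to be cleared}\label{S:last}

In this section we assume only that $h$ is bounded. For finite $n$, \eqref{hdef} then gives $h^2m\asymp\log k$, so $m\to\infty$ and $hm\to\infty$. The main result is Lemma~\ref{L:logit}, a form of the classical logit formula for Gumbel maxima \cite{McF}. For equal piles the clearance time is that of a coupon collector who wants $m$ full sets, and its Gumbel limit is known; see \cite{ER} for fixed $m$ and \cite{Long,CM} for growing $m$. We need unequal piles and relative errors, so we include a proof.

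Let $F_s$ be the distribution function of the time needed to clear a pile of height $s$, and put
\[
H_s:=-\log F_s,\qquad r_s:=F_s'/F_s=-H_s' .
\]
For finite $n$, a constant used as a height is understood to be rounded down to a possible height. To \emph{truncate} a vector to an interval is to replace each entry by the nearest possible height in that interval. Poisson and normal tails are log-concave, so
\begin{equation}\label{convex}
H_s(t)\text{ is convex and nondecreasing in }s .
\end{equation}
Let $s_0$ be a possible height nearest to $0$. We measure time by the continuous function $C(t):=ke^{-s_0}H_{s_0}(t)$, which decreases from $\infty$ to $0$.

\begin{lemma}\label{L:hazard}
Fix $L$. There are times $t_-<t_+$ such that, uniformly over heights $s,s'\in[-L,L]$:
\begin{itemize}
\item[\rm(i)] $H_s(t_-)\to0$, \ $kH_s(t_-)/\log k\to\infty$, \ and $kH_s(t_+)\to0$;
\item[\rm(ii)] $r_s(t)=(1+o(1))\,e^{s-s'}r_{s'}(t)$, uniformly for $t_-\le t\le t_+$;
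\item[\rm(iii)] $kH_s(t)=(1+o(1))\,e^sC(t)+o(1)$, uniformly for $t\ge t_-$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $L\ge|s_0|$. Then (iii) follows from (i) by integrating (ii) from $t$ to $t_+$. For fixed $\eps\in(0,1/2)$ we will find times satisfying (i), and satisfying (ii) up to a factor $e^{O(\eps L)}$. Letting $\eps\to0$ slowly then gives the lemma. Since (i) implies $F_s(t)\to1$ for $t\ge t_-$, it suffices to check (ii) for the densities $F_s'$.

If $n=\infty$, take $t_\pm=(1\pm\eps)\sqrt{2\log k}$. Then $1-F_s(t_\pm)=k^{-(1\pm\eps)^2+o(1)}$, and
\[
F_s'(t)/F_{s'}'(t)=\exp\big((s-s')\,t/\sqrt{2\log k}+o(1)\big).
\]

If $n<\infty$, take $t_\pm=me^{(1\pm\eps)h}$. A pile of height $s$ has $j=m+s/h=m+o(\sqrt m)$ tokens. For $\theta=(1\pm\eps)h$ we have
\[
1-F_s(me^\theta)=\sum_{l<j}\Pr[\Poi(m)=l]\;e^{\theta(l-m)-m\psi(\theta)} .
\]
This is at most $e^{2L-m\psi(\theta)}$. For a lower bound keep the terms with $l\ge j-\sqrt m$, and use the central limit theorem together with $h\sqrt m\le\sqrt{2\log k}$. We find that $1-F_s(me^\theta)=e^{-m\psi(\theta)}k^{o(1)}$. By convexity of $\psi$, and since $\psi(\theta)\ge\theta^2/2$,
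\[
m\psi((1+\eps)h)\ge(1+\eps)\log k,\qquad c\log k\le m\psi((1-\eps)h)\le(1-\eps)\log k
\]
for some $c>0$. This gives (i). Adding a token to a pile of size $j$ multiplies its density at $t$ by $t/j$. On $[t_-,t_+]$ we have $|\log(t/j)-h|\le\eps h+O(1/(hm))$, and $1/(hm)=o(h)$. Multiplying $|s-s'|/h$ such factors gives (ii).
\end{proof}

\begin{lemma}\label{L:logit}
Fix $L$. Let $S$ be a set of at least $k/2$ bins, holding piles of heights $x_i\in[-L,L]$, and put $D_S:=k^{-1}\sum_{i\in S}e^{x_i}$. Let $T$ be the clearance time of these piles and $I$ the last of them. Uniformly in $S$ and $x$:
\begin{itemize}
\item[\rm(i)] $\Pr[I=i]=(1+o(1))\,e^{x_i}/(kD_S)$ for all $i\in S$;
\item[\rm(ii)] the same formula holds conditionally on $T=t$, uniformly for $t\in[t_-,t_+]$, and $\Pr[t_-\le T\le t_+]\to1$;
\item[\rm(iii)] $\Pr[C(T)\ge u]=e^{-uD_S}+o(1)$ for each fixed $u>0$.
\end{itemize}
\end{lemma}

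\begin{proof}
The pair $(I,T)$ has joint density $r_{x_i}(t)\prod_{j\in S}F_{x_j}(t)$, so the conditional formula follows from Lemma~\ref{L:hazard}(ii). By Lemma~\ref{L:hazard}(i), $\Pr[T<t_-]$ decays faster than any power of $k$, and $\Pr[I=i,\,T>t_+]\le H_{x_i}(t_+)=o(1/k)$. This proves (i) and (ii). For (iii), choose $t$ with $C(t)=u$ and apply Lemma~\ref{L:hazard}(iii) to $\Pr[T\le t]=\exp(-\sum_{i\in S}H_{x_i}(t))$.
\end{proof}

An opponent might try to lower most piles by heaping tokens on a few. The next lemma shows that this cannot free a significant part of the budget.

\begin{lemma}\label{L:trunc}
Fix $M,\eps>0$. There is $L$ for which the following holds when $k$ is large. Let $y$ be any height vector and $y'$ its truncation to $[-L,L]$. Uniformly in $y$ and in $x\in[-M,M]^k$,
\begin{equation}\label{truncK}
2K(x,y)\ge\frac{N(x,y')}{D(x,y')}-o(1).
\end{equation}
Moreover, either $K(x,y)\ge1/4$ for all such $x$, or
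\begin{equation}\label{smallloss}
\frac1k\sum_i(y_i-y_i')_+\le\eps .
\end{equation}
\end{lemma}

\begin{proof}
Take $L>M+h$. By \eqref{lastbin}, raising an entry of $y$ while keeping it below $-M$ does not affect $K(x,y)$. Lowering an entry cannot increase it. So $K(x,y)\ge K(x,y')$, and \eqref{truncK} follows from \eqref{lastbin} and Lemma~\ref{L:logit}(i).

Suppose that \eqref{smallloss} fails, and choose $t$ with $kH_M(t)=1/10$. By \eqref{convex} and Lemma~\ref{L:hazard}(iii),
\[
\sum_iH_{y_i}(t)\ge\eps k\,\frac{H_L(t)-H_M(t)}{L-M}=\frac{\eps\,(e^{L-M}-1)}{10\,(L-M)}+o(1).
\]
This exceeds $3$ if $L$ is large enough. Hence $\Pr[T_x\le t<T_y]\ge e^{-1/10}-e^{-3}>3/4$.
\end{proof}

\section{Asymptotically optimal play}\label{S:suff}

Here and in Section~\ref{S:nec} we assume $h\to0$. We prove that \eqref{criterion} is sufficient, and along the way we identify the allocations that can come close to a draw against it.

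For a height vector $y$, let $T_y^+$ be the clearance time of its piles of height greater than $2$. If there are none, put $T^+_y=-\infty$ and $C(T_y^+)=\infty$. Call a sequence of allocations $y$ \emph{tame} if
\begin{equation}\label{tame}
\frac1k\sum_i\dist(y_i,[a,1])\to0\qquad\text{and}\qquad C(T_y^+)\to\infty\ \text{ in probability}.
\end{equation}
A tame allocation eventually has at least $k/2$ piles with heights in $[-2,2]$. By Lemma~\ref{L:logit}(iii), the value of $C$ at their clearance time is tight. Thus tameness implies $\Pr[y_{I_y}>2]\to0$.

\begin{lemma}\label{L:verify}
Let $X$ be random height vectors in $[-2,2]^k$, not necessarily allocations, with $\delta_2(X)\to0$. Every sequence of allocations $y$ satisfies $\liminf K(X,y)\ge0$. If $K(X,y)\to0$, then $y$ is tame.
\end{lemma}

\begin{proof}
Suppose that $g_1,\dots,g_k$ have uniformly bounded supremum norm and total variation on $[-2,2]$. Then
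\begin{equation}\label{LLN}
\frac1k\sum_i\big(g_i(X_i)-\nu(g_i)\big)=o_p(1),
\end{equation}
since integration by parts bounds the second moment of the left side by $O(\delta_2(X))$.

Fix $\eps$ and apply Lemma~\ref{L:trunc} with $M=2$. For both assertions we need only consider those $k$ for which \eqref{smallloss} holds. Put $g(z):=V(z)-ez\ge0$ and $\Gamma:=k^{-1}\sum_ig(y_i\wedge y_i')$. Since $V$ is constant below $a$, we have $V(y_i')=V(y_i\wedge y_i')$. So \eqref{LLN} and \eqref{smallloss} give
\[
N(X,y')=\frac1k\sum_iV(y_i')+o_p(1)\ge\Gamma-e\eps+o_p(1).
\]
There is an absolute constant $c$ with $e^{2\vee z}\le c(1+g(z))$ for all $z$, so $e^{-2}\le D(X,y')\le c(1+\Gamma)$. By \eqref{truncK} and bounded convergence,
\[
2K(X,y)\ge\frac{\Gamma}{c(1+\Gamma)}-e^3\eps-o(1).
\]
As $\eps$ is arbitrary, $\liminf K(X,y)\ge0$.

Now suppose $K(X,y)\to0$. For small $\eps$ the last display gives $\limsup\Gamma=O(\eps)$. We have $\dist(z,[a,1])\le g(z)+\sqrt{g(z)}$, so the average distance in \eqref{tame} is at most $\eps+\Gamma+\sqrt\Gamma$. This proves the first half of \eqref{tame}.

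In particular $S:=\{i:y_i\le2\}$ contains all but $o(k)$ bins, and
\begin{equation}\label{Vzero}
\frac1k\sum_{i\in S}V(y_i)=\frac1k\sum_{i\in S}g(y_i)-\frac ek\sum_{i\notin S}y_i\to0 .
\end{equation}
Let $T$ and $I$ be the clearance time and last bin of $X\vee y$ restricted to $S$, and put $\sigma:=\sgn(y_I-X_I)$. By Lemma~\ref{L:logit}(ii), \eqref{LLN} and \eqref{Vzero}, we have $\E[\sigma\mid X,T]=o_p(1)$. The time $T_y^+$ is independent of $(X,T,\sigma)$, so
\[
2K(X,y)=\Pr[T_y^+>T]+\E[\sigma;\,T>T_y^+]=\Pr[T_y^+>T]+o(1).
\]
Hence $\Pr[C(T_y^+)<u]\,\Pr[C(T)\ge u]\to0$ for each $u$. The second factor stays away from $0$ by Lemma~\ref{L:logit}(iii), which proves the second half of \eqref{tame}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{T:main}]
Assume \eqref{criterion}, and let $X'$ be the truncation of $X$ to $[-2,2]$. Then $\delta_2(X')\to0$. Also $T_X\le T_{X'}$ unless $X_{I_X}>2$, so
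\begin{equation}\label{Xtrunc}
K(X,y)\ge K(X',y)-o(1)\qquad\text{uniformly in }y .
\end{equation}
Now apply Lemma~\ref{L:verify} to $X'$ and to allocations $y$ that nearly minimize $K(X,y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:stair}]
The $q_i$ sum to zero by Lemma~\ref{L:V}, so the rounding is possible. The resulting heights are $q_i+o(1)$, uniformly in $i$. They are less than $2$, and their empirical law tends to $\nu$. Any two bins receive a sample without replacement from these heights, so $\delta_2\to0$.
\end{proof}

\section{Structure of optimal play}\label{S:nec}

We now show that \eqref{criterion} is necessary. The idea is to let the opponent perturb $\nu$. The payoff $N/D$ is a ratio, so its second variation involves the product of the changes in $N$ and in $D$. We will find perturbations for which these two changes are proportional. The product is then a square, and any fluctuation in the first player's piles is a source of profit for the opponent.

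Throughout this section $X$ is asymptotically optimal, and $\hX_i$ is the point of $[a,1]$ nearest to $X_i$.

\subsection{Test strategies}

Call $\beta=(\beta_1,\dots,\beta_k)$ a \emph{test family} if the $\beta_i$ are probability laws on $[a,1]$ whose means sum to zero and whose densities are bounded uniformly in $i$ and $k$. Define $N(x,\beta)$ and $D(x,\beta)$ by integrating $y_i$ against $\beta_i$ in \eqref{ND}.

\begin{lemma}\label{L:test}
We have $k^{-1}\sum_i|X_i-\hX_i|\to0$ and $C(T_X^+)\to\infty$ in probability, and $\Pr[X_{I_X}>2]\to0$. For every test family,
\begin{equation}\label{ratio}
\liminf\E\bigg[\frac{N(\hX,\beta)}{D(\hX,\beta)}\bigg]\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Draw independent samples from $\beta_1,\dots,\beta_k$, subtract their average, and round to an allocation $Y^\beta\in[-2,2]^k$. These adjustments move the samples by $o_p(1)$, uniformly in $i$. Since the densities are bounded, they change $\sgn(Y^\beta_i-x_i)$ for only $o_p(k)$ indices, whatever $x$ is. By Lemma~\ref{L:logit}(i) and Chebyshev's inequality,
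\begin{equation}\label{testK}
2K(x,Y^\beta)=\frac{N(x,\beta)}{D(x,\beta)}+o(1)\qquad\text{uniformly for }x\in[-3,3]^k .
\end{equation}

First take every $\beta_i=\nu$, and call the resulting strategy $Y$. Lemma~\ref{L:verify} applies to $Y$ and gives $\sup_xK(x,Y)\le o(1)$, the supremum being over allocations. But the average of $K(x,Y)$ over the law of $X$ is at least $-o(1)$. So there are $\eps_k\to0$ such that, with probability tending to $1$, $X$ lies in the set $\{x:|K(x,Y)|\le\eps_k\}$. Every sequence chosen from these sets is tame, by Lemma~\ref{L:verify}, so \eqref{tame} holds uniformly over them. This proves the first sentence.

For general $\beta$, truncating $X$ to $[-3,3]$ cannot decrease $K(X,Y^\beta)$, as in the proof of Lemma~\ref{L:trunc}. The summands of $N(x,\beta)$ and $D(x,\beta)$ are uniformly Lipschitz functions of $x_i\in[-3,3]$. We may therefore replace the truncation by $\hX$ on the right side of \eqref{testK}, which gives \eqref{ratio}.
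\end{proof}

Since $X$ is an allocation, the lemma also gives
\begin{equation}\label{meanzero}
\frac1k\sum_i\hX_i=o_p(1).
\end{equation}

\subsection{The second variation}

Put $\A f:=f-2f'$. This operator turns the denominator into the numerator. Indeed, let $\omega$ be a signed measure on $[a,1]$ with a bounded density, and let $f(s)=\int e^{s\vee z}\,\omega(dz)$. Then $f'(s)=e^s\omega([a,s])$, and so
\begin{equation}\label{Aident}
\int v(s,z)\,\omega(dz)=\A f(s).
\end{equation}
In particular $\phi(s):=\int e^{s\vee z}\,\nu(dz)$ satisfies $\phi(1)=e$ and, by Lemma~\ref{L:V}, $\A\phi(s)=-es$ on $[a,1]$. Put $D_0:=k^{-1}\sum_i\phi(\hX_i)$, so that $e^a\le D_0\le e$.

Given uniformly bounded deterministic weights $\theta_1,\dots,\theta_k$, which may depend on $k$, write
\[
\av g:=\frac1k\sum_i\theta_i\,g(\hX_i).
\]

\begin{lemma}\label{L:second}
Let $f\in C^1[a,1]$, and suppose that either
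\begin{itemize}
\item[\rm(A)] every $\theta_i$ equals $1$ and $\nu(\A f)=0$, or
\item[\rm(B)] $\sum_i\theta_i=0$ and $f(1)=0$.
\end{itemize}
Then
\begin{equation}\label{variations}
\E\bigg[\frac{\av{\A f}}{D_0}\bigg]\to0\qquad\text{and}\qquad\limsup\E\bigg[\frac{\av{\A f}\av f}{D_0^2}\bigg]\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the space of $C^2$ functions $f$ such that $f(1)=0$ and $f'$ vanishes near both endpoints. Suppose first that $f\in\mathcal F$, and let $\omega$ have density $(e^{-z}f'(z))'$. This measure has total mass zero and compact support in $(a,1)$. The function $\int e^{s\vee z}\,\omega(dz)$ has derivative $f'$ and vanishes at $s=1$, so it equals $f$. By Lemma~\ref{L:V} and \eqref{Aident},
\begin{equation}\label{meanomega}
\nu(\A f)=\int V\,d\omega=e\int z\,\omega(dz)=-e\int_a^1e^{-z}f'(z)\,dz .
\end{equation}
The density of $\nu$ is bounded below on the support of $\omega$. In either case (A) or (B), then, $\beta_i:=\nu+\tau\theta_i\omega$ is a test family for all small $|\tau|$. By \eqref{ratio} and \eqref{meanzero},
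\[
\liminf\E\bigg[\frac{\tau\av{\A f}}{D_0+\tau\av f}\bigg]\ge0 .
\]
Take any subsequence along which the two expectations in \eqref{variations} have limits $A_1$ and $A_2$. Then $\tau A_1-\tau^2A_2+O(|\tau|^3)\ge0$ for small $\tau$ of both signs. So $A_1=0$ and $A_2\le0$, which proves the lemma for $f\in\mathcal F$.

To go further we must show that the $\hX_i$ do not accumulate at the endpoints. Let $\zeta$ be a subsequential weak limit of the positive measures
\[
g\mapsto\E\Big[\frac1{kD_0}\sum_ig(\hX_i)\Big]
\]
on $[a,1]$. By case (A), $\zeta(\A f)=0$ for all $f\in\mathcal F$ with $\nu(\A f)=0$. Hence there is a constant $b_1$ such that $(\zeta-b_1\nu)(\A f)=0$ for all $f\in\mathcal F$. In terms of $Q(s):=(\zeta-b_1\nu)([a,s])$, this says $\int f'\,(Q\,ds+2\,dQ)=0$. Therefore $Q(s)=b_2e^{-s/2}$ on $(a,1)$ for some constant $b_2$.

So $\zeta$ has mass $b_2e^{-a/2}$ at $a$, which forces $b_2\ge0$. On $(a,1)$ it has density $b_1G'(s)-\frac12b_2e^{-s/2}$, which forces $b_2\le0$ because $G'(1)=0$. Thus $\zeta$ is $b_1\nu$ plus a possible atom at $1$. By \eqref{meanzero} we have $\int s\,\zeta(ds)=0$, so there is no such atom. Since $e^a\le D_0\le e$, we conclude that
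\begin{equation}\label{ends}
\limsup\frac1k\sum_i\Pr\big[\hX_i\notin(a+\eps,1-\eps)\big]=O(\eps).
\end{equation}

Now let $f\in C^1$ with $f(1)=0$. Choose $f_j\in\mathcal F$ whose derivatives are uniformly bounded and converge to $f'$ uniformly on compact subsets of $(a,1)$. In case (A) we can also arrange $\nu(\A f_j)=0$, by subtracting vanishing multiples of a fixed member of $\mathcal F$ for which \eqref{meanomega} is nonzero. By \eqref{ends}, both statements in \eqref{variations} pass from $f_j$ to $f$.

It remains to remove the condition $f(1)=0$ in case (A). Write $f=\tilde f+b\phi$ with $\tilde f(1)=0$. Since $\nu(\A\phi)=0$, the lemma applies to $\tilde f$. We have $\av f=\av{\tilde f}+bD_0$, and $\av{\A f}=\av{\A\tilde f}+o_p(1)$ by \eqref{meanzero}. On passing from $\tilde f$ to $f$, the first expectation in \eqref{variations} therefore changes by $o(1)$. The second changes by $b\,\E[\av{\A\tilde f}/D_0]+o(1)$, which is also $o(1)$.
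\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{T:main}]
In view of Lemma~\ref{L:test}, it remains to show that $\delta_\ell(X)\to0$. Fix a positive integer $w$, and put $M_w:=\int e^{-ws}\,\nu(ds)$ and $g_w(s):=e^{-ws}-M_w$.

In case (A) take $f(s)=g_w(s)+wM_ws$. Then
\[
\A f(s)=(1+2w)\,g_w(s)+wM_ws,
\]
which has mean zero under $\nu$. In case (B) take $f(s)=e^{-ws}-e^{-w}$. Using \eqref{meanzero} in the first case and $\av1=0$ in the second, we get in both cases
\[
\av f=\av{g_w}+o_p(1),\qquad\av{\A f}=(1+2w)\av{g_w}+o_p(1).
\]
So Lemma~\ref{L:second} yields $\E[\av{g_w}^2]\to0$.

Any weights are the sum of constant weights and weights with sum zero. The functions $e^{-ws}$, $w=0,1,2,\dots$, span a dense subspace of $C[a,1]$. Using Lemma~\ref{L:test} to return from $\hX$ to $X$, we obtain
\begin{equation}\label{weights}
\sup_{\theta\in[-1,1]^k}\E\,\Big|\frac1k\sum_i\theta_i\big(g(X_i)-\nu(g)\big)\Big|\to0
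\end{equation}
for every bounded Lipschitz $g$ on $\R$. The supremum is allowed because the sequence of weights was arbitrary. Since $\nu$ has no atoms, approximation from above and below extends \eqref{weights} to $g=\mathbf 1_{(-\infty,s]}$.

Let $R$ be any random variable with $|R|\le1$. Choosing the $\theta_i$ to be suitable signs shows that
\[
\frac1k\sum_i\big|\E\big[R\,(\mathbf 1\{X_i\le s\}-G(s))\big]\big|\to0\qquad\text{uniformly in }R .
\]
Take for $R$ a product of indicators $\mathbf 1\{X_{i_j}\le s_j\}$ and remove one index at a time. This shows that the discrepancy in the definition of $\delta_\ell$, averaged over the indices, tends to zero for each fixed $(s_1,\dots,s_\ell)$. Distribution functions are monotone and $G$ is continuous, so a finite grid controls the supremum to any given accuracy. Hence $\delta_\ell(X)\to0$.
\end{proof}

The last step is analogous to the fact, due to Bapst and Coja-Oghlan \cite{BC}, that near-independence of typical pairs implies near-independence of typical $\ell$-tuples.

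\subsection{The support of an optimal strategy}

To control every pile, we must compute the effect of changing a single one. This effect has order $1/k$.

\begin{proof}[Proof of Theorem~\ref{T:support}]
Take any sequence of optimal strategies with $k\to\infty$ and $h\to0$. Permuting the bins at random preserves optimality, so we may assume that the strategy $X$ is exchangeable. Each $X_l$ then converges in law to $\nu$, by Theorem~\ref{T:main}. The function $K(X,\cdot)$ is nonnegative and has mean zero under the law of $X$. It therefore suffices to show that allocations $y$ with $K(X,y)=0$ eventually lie in $[a-\eps,1+\eps]^k$. We may assume $\eps\le1/4$. By \eqref{Xtrunc} and Lemma~\ref{L:verify}, any sequence of such $y$ is tame.

We will lower one pile $i$ of $y$ by $\Delta=\eps/2+o(1)$, and then raise another pile $j$ by $\Delta$. For finite $n$ we take $\Delta$ to be a multiple of $h$. Consider either of these two steps, and let $l\in\{i,j\}$ be the bin being changed. Take the coordinatewise maximum of the two players' vectors on the bins other than $l$. Let $T$ be its clearance time, and let $\sigma$ be the sign attached in \eqref{lastbin} to its last bin. If the second player's pile in bin $l$ has height $z$, then
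\begin{equation}\label{onebin}
2K=\E\sigma+\E\Big[\big(\sgn(z-X_l)-\sigma\big)\big(1-F_{X_l\vee z}(T)\big)\Big].
\end{equation}

We first describe $(T,\sigma)$. Let $S$ be the set of bins, other than $i$ and $j$, where both $X$ and $y$ have heights in $[-2,2]$. Its complement has $o_p(k)$ elements. The value of $C$ at the clearance time of $X\vee y$ on that complement tends to infinity in probability. For piles of height at most $2$ this follows from Lemma~\ref{L:hazard}(iii), and for taller piles from \eqref{tame} and Lemma~\ref{L:test}. So with probability tending to $1$, the pair $(T,\sigma)$ equals the corresponding pair $(T_S,\sigma_S)$ for the bins of $S$ alone.

Apply \eqref{LLN} to the truncation of $X$, and use \eqref{Vzero} and Lemma~\ref{L:logit}. We find that $\E[\sigma_S\mid X,T_S]=o_p(1)$. We also find that, given $X$, the variable $C(T_S)$ is asymptotically exponential with a deterministic rate $D_*\in[e^{-2},e^2]$. This rate may depend on $k$, but it is the same for both steps.

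Next, $k(1-F_2(T))$ is uniformly integrable. Indeed, $T$ is at least the clearance time $T'$ of $\lceil k/2\rceil$ piles of height $-2$, and $kH_{-2}(T')$ is exponential with mean at most $2$. If $T'\ge t_-$, then $kH_2(T')=O(1+kH_{-2}(T'))$ by Lemma~\ref{L:hazard}(iii). The event $T'<t_-$ has probability $o(k^{-2})$.

Now change $z$ to $z'$, where $z,z'\le2$. In \eqref{onebin} only the event $X_l\le2$ contributes to the change, and on it $k(1-F_{X_l\vee z}(T))=e^{X_l\vee z}C(T)+o_p(1)$. By uniform integrability and the description of $(T,\sigma)$,
\begin{equation}\label{change}
2K\text{ changes by }\ \frac{V(z')-V(z)+o(1)}{kD_*}.
\end{equation}

We also need to lower a pile of height $z=y_i>2$. Given $X$, this cannot increase $K$. On the event $X_i<3/2$, whose probability tends to $1$, the second integrand in \eqref{onebin} decreases by $(1-\sigma)(F_{z-\Delta}(T)-F_z(T))$. By \eqref{convex},
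\[
F_{z-\Delta}-F_z\ge F_z\,(H_z-H_{z-\Delta})\ge F_z\,(H_2-H_{2-\Delta}).
\]
Tameness gives $F_z(T)\to1$ in probability. By Fatou's lemma, $2K$ decreases by at least $(e^2-e^{2-\Delta}-o(1))/(kD_*)$.

Suppose that, along a subsequence, some $y_i\ge1+\eps$. Choose $j$ with $y_j\le0$. In units of $1/(kD_*)$, the first step decreases $2K$ by at least $e^{1+\eps/2}\Delta-o(1)$, and the second increases it by at most $e\Delta+o(1)$. The new allocation has $K<0$, contradicting optimality.

Suppose instead that some $y_j\le a-\eps$. Choose $i$ with $y_i\ge0$; we now know that $y_i\le1+\eps$. By \eqref{change}, the first step decreases $2K$ by at least $e\Delta-o(1)$ units, and the second increases it by $o(1)$ units. This is again a contradiction.
\end{proof}

\section{Play with fewer tokens}\label{S:few}

\subsection{The critical range}

When $n$ has order $k\log k$, the spacing $h$ between heights does not vanish, and we need a lattice version of Lemma~\ref{L:V}. Put $\Lambda:=h(\mathbb Z-m)$. For a law $\mu$ on $\Lambda$, put $V_\mu(z):=\int v(s,z)\,\mu(ds)$.

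\begin{lemma}\label{L:LP}
For each $h_0$ there is $M$ such that, whenever $0<h\le h_0$, there are a mean-zero law $\mu$ on $\Lambda\cap[-M,M]$ and a number $\lambda$ with
\begin{equation}\label{LP}
V_\mu(z)\ge\lambda z\qquad\text{for all }z\in\Lambda\cap[-M,M].
\end{equation}
Any such pair has $0<\lambda\le e^{1+h}$ and satisfies \eqref{LP} for all $z\in\Lambda$.
\end{lemma}

\begin{proof}
Let $M\ge1+h_0$. Apply the minimax theorem to the antisymmetric kernel $v$ on the mean-zero laws on $\Lambda\cap[-M,M]$. It gives $\mu$ with $\int V_\mu\,d\mu'\ge0$ for all such laws $\mu'$. Linear programming duality then supplies $\lambda$.

For any solution, integrating \eqref{LP} against $\mu$ shows that equality holds on the support of $\mu$. Put $B:=\int e^s\,\mu(ds)\ge1$. We have $V_\mu(z)\le e^z$, and also $V_\mu(z)\le2e^z-B$ because $v(s,z)\le2e^z-e^s$. Testing \eqref{LP} at a point of $[-1-h,-1]$ and at a point of $[1,1+h]$ gives
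\[
\frac{1-2/e}{1+h}\le\lambda\le e^{1+h},\qquad B\le2e^{1+h}.
\]
At the largest point $z$ of the support, $e^z\le V_\mu(z)+B=\lambda z+B$. At the smallest, $\lambda z=V_\mu(z)\ge-B$. So the support is bounded in terms of $h_0$ alone. Below the support $V_\mu$ is constant, and above it $V_\mu(z)=e^z$. Hence \eqref{LP} extends to all of $\Lambda$ if $M$ is large enough.
\end{proof}

\begin{theorem}\label{T:window}
Suppose that $n/(k\log k)$ stays between two positive constants, and let $\mu$ be as in Lemma~\ref{L:LP}. Make $\lfloor k\mu(\{s\})\rfloor$ piles of each height $s$, divide the remaining tokens as evenly as possible among the remaining piles, and assign the piles to bins by a uniformly random permutation. This strategy is asymptotically optimal.
\end{theorem}

\begin{proof}
Here $h$ is bounded above and below, so $\mu$ has boundedly many atoms and there are $O(1)$ remaining piles. Their average height is a convex combination of points in the support of $\mu$, so the strategy $X$ takes values in $[-M,M]^k$. Fix $\eps$ and apply Lemma~\ref{L:trunc}. If an allocation $y$ satisfies \eqref{smallloss}, then Chebyshev's inequality for sampling without replacement gives, uniformly in $y$,
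\[
N(X,y')=\frac1k\sum_iV_\mu(y_i')+o_p(1)\ge-\lambda\eps+o_p(1).
\]
Since $D(X,y')\ge e^{-M}$ and $\eps$ is arbitrary, the theorem follows from \eqref{truncK}.
\end{proof}

\subsection{The threshold for pure strategies}

In this subsection, subscripts on $F$ and $r$ count tokens, and $r_0=0$. For allocations $\xi,\eta$, formula \eqref{lastbin} reads
\begin{equation}\label{W}
2K(\xi,\eta)=\int_0^\infty W(t)\prod_iF_{\xi_i\vee\eta_i}(t)\,dt,\qquad W:=\sum_i\sgn(\eta_i-\xi_i)\,r_{\xi_i\vee\eta_i}.
\end{equation}
For $l\ge1$ we have $1/r_l(t)=te^t\int_0^1u^{l-1}e^{-tu}\,du$. Therefore
\begin{equation}\label{moment}
r_l(t)/r_{l+j}(t)=\E\big[U_{l,t}^{\,j}\big],
\end{equation}
where $U_{l,t}$ has density proportional to $u^{l-1}e^{-tu}$ on $(0,1)$. This variable is stochastically increasing in $l$ and decreasing in $t$. It follows that $r_j$ is strictly increasing in $j$, that $r_{l+j}/r_l$ is increasing in $t$, and that $r_j>jr_1$ for $j\ge2$.

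Write $n=qk+d$. A balanced allocation has $d$ \emph{long} piles of size $q+1$ and $k-d$ \emph{short} piles of size $q$.

\begin{proof}[Proof of Theorem~\ref{T:pure}(ii)]
If $\xi_i\ge\xi_j+2$, moving a token from bin $i$ to bin $j$ gives $W=r_{\xi_j+1}-r_{\xi_i}<0$. So an optimal pure strategy must be balanced. By \eqref{hdef}, $\gamma:=e^h$ lies in $(1,\gamma_d-c)$ for some $c=c(\eps)>0$. Reply to a balanced $\xi$ by changing it as follows.
\begin{itemize}
\item If $d=0$, take one token from each of three piles and put them on a fourth.
\item If $d=1$, take one token from the long pile and one from a short pile, and put both on another short pile.
\item If $d\ge2$, take one token from each of two long piles and put both on a short pile.
\end{itemize}
By Lemma~\ref{L:logit}(i), the payoff to $\xi$ is a positive multiple of $\gamma^3-3+o(1)$, of $\gamma^2-\gamma-1+o(1)$, or of $\gamma^2-2\gamma+o(1)$, respectively. Each is negative for large $k$.
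\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pure}(i)]
Let $\xi$ be balanced. If $\eta$ is balanced too, then $W=0$. So it suffices to show $K(\xi,\eta)>0$ for every unbalanced $\eta$. We regard $\eta$ as obtained from $\xi$ by raising some piles and lowering others, with $J$ tokens moved in all.

Suppose $q=0$. The lowered piles subtract $Jr_1$ from $W$. A pile raised by $j$ adds at least $jr_1$, and strictly more if its new size exceeds $1$. So $W>0$.

Suppose now $q\ge1$. Fix $\gamma_d<\gamma<\gamma'<\gamma''<3$ with $(\kappa_d-\eps)\,\psi(\log\gamma'')<1$, and put $t_0:=\max(\gamma''q,\frac12\log k)$. Below, $c$ denotes positive constants depending only on $\eps$.

The game is very unlikely to end before $t_0$. If $t_0=\frac12\log k$, then $1-F_q(t_0)\ge e^{-t_0}=k^{-1/2}$. Otherwise, Stirling's formula gives
\[
1-F_q(t_0)\ge\Pr[\Poi(\gamma''q)=q-1]=e^{-q\psi(\log\gamma'')-O(\log q)}\ge k^{-1+c}.
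\]
In both cases
\begin{equation}\label{early}
F_q(t_0)^k\le\exp(-k^c).
\end{equation}

For $t\ge t_0$ and $l\in\{q,q+1\}$, the variable $U_{l,t}$ is stochastically smaller than one with density proportional to $(u^{1/\gamma''}e^{-u})^{t_0}$. The function $u^{1/\gamma''}e^{-u}$ has its unique maximum at $1/\gamma''$, and $t_0\to\infty$, so this density tends to zero uniformly on $[1/\gamma',1]$. Thus \eqref{moment} is at most $(\gamma')^{-j}+o(1)/j$, uniformly in $j\ge1$. For large $k$ we get
\begin{equation}\label{growth}
r_{l+j}(t)\ge\min(\gamma^j,10j)\,r_l(t)\qquad(j\ge1,\ t\ge t_0,\ l\in\{q,q+1\}).
\end{equation}

Write $R_j:=r_{q+j}$. Let $R:=R_0$ if $d=0$, and $R:=R_1$ otherwise. Clearly $W\ge-kR$ at all times. We claim that $W\ge cR$ for $t\ge t_0$.

\emph{Case $d=0$.} The lowered piles subtract at most $JR_0$. Since $\gamma>3^{1/3}=\max_jj^{1/j}$, a pile raised by $j$ adds $R_j\ge(j+c)R_0$.

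\emph{Case $d=1$.} The lowered piles subtract at most $R_1+(J-1)R_0$. Since $\gamma-1>1/\gamma$ and $R_0\le R_1/\gamma$, \eqref{growth} shows that a pile raised by $j$ adds at least
\[
R_j\ge\big(1+(j-1)(\gamma-1)\big)R_1\ge R_1+(j-1)(R_0+cR_1).
\]
If $p$ piles are raised, then $W\ge(p-1)(R_1-R_0)+c(J-p)R_1$, which suffices when $J\ge2$. If $J=1$, the token came from a short pile, because $\eta$ is unbalanced. Then $W\ge R_1-R_0$.

\emph{Case $d\ge2$.} Now $\gamma>2$. A pile raised by $j$ adds at least $jR_1$, and at least $(j+c)R_1$ unless it is a short pile raised by one. A pile lowered by $j$ subtracts at most $jR_1$, and at most $(j-\frac12)R_1$ unless it is a long pile lowered by one. If all the changes were of these two exceptional kinds, $\eta$ would be balanced.

This proves the claim. Finally, consider the finite measure $R\prod_iF_{\xi_i\vee\eta_i}\,dt$. Its density with respect to the probability measure $d(F_q^k)=kR_0F_q^k\,dt$ is proportional to
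\[
\frac R{R_0}\prod_i\frac{F_{\xi_i\vee\eta_i}}{F_q}.
\]
This is nondecreasing in $t$, by \eqref{moment} and because $\xi_i\vee\eta_i\ge q$. So the measure gives $[0,t_0]$ at most a fraction $F_q(t_0)^k$ of its mass. By \eqref{early} this fraction is $o(1/k)$, and the integral in \eqref{W} is positive.
\end{proof}

\section{Open problems}\label{S:open}

Our results require $k$ to be large. They do not describe optimal play for the fair three-sided die, the case singled out in \cite{FW}.

Fill and Wilson also asked about the dimension of the support of an optimal continuous strategy. By Theorems~\ref{T:main} and~\ref{T:support}, the projection of such a strategy to $\ell$ typical bins converges to the absolutely continuous law $\nu^{\otimes\ell}$, and its support converges to the full cube $[a,1]^\ell$. This does not determine the dimension for a fair die with any fixed number of sides. Likewise, Theorem~\ref{T:main} gives uniqueness of optimal play only in the limit.

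Finally, we used fairness to make the law of the last bin independent of the time at which the game ends (Lemma~\ref{L:logit}(ii)). It would be interesting to solve the many-bin game for a die such as the sum of two large fair dice, where we do not expect this independence.

\end{document}
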